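\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Minimum degree ensuring that a Berge linear forest\\ extends to a hamiltonian cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kostochka, Luo and McCourt determined the minimum degree that forces an $n$-vertex $r$-uniform hypergraph to be hamiltonian-connected. They asked for the minimum degree that forces every Berge path with $\ell$ edges to lie on a hamiltonian Berge cycle. We find the exact threshold for a common generalization, in which a linear forest with $\ell$ pairs is prescribed together with hyperedges for $k$ of these pairs. The result covers all $n\geq 5$, $3\leq r<n$ and $0\leq k\leq \ell<n$. The case $(\ell,k)=(1,0)$ is their theorem, and the case $k=\ell$ answers their question. In particular, the improvement they suggested for $\ell=1$ holds except when $n$ is odd and $\max\{4,(n+5)/4\}\leq r<n/2$.
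\end{abstract}

\section{Introduction and results}

An {\em $r$-graph} $H$ consists of a vertex set $V(H)$ and a set $E(H)$ of distinct $r$-element subsets of $V(H)$, called {\em edges}. We write $d_H(v)$ for the number of edges containing $v$, and $\delta(H)$ for the least of these numbers. The edges of ordinary graphs will be called {\em pairs}. A {\em linear forest} is a graph $L$ whose components are paths, and $V(L)$ denotes the set of its non-isolated vertices. We put $\binom pq=0$ for $p<q$.

Dirac~\cite{dirac} proved that a graph $G$ on $n\geq3$ vertices with $\delta(G)\geq n/2$ has a hamiltonian cycle. Ore~\cite{ore} proved that $\delta(G)\geq (n+1)/2$ gives a hamiltonian path between any two vertices. These results belong to a family with one more parameter.

\begin{thm}[P\'osa~\cite{posa}]\label{posa}
Let $G$ be a graph on $n\geq 3$ vertices, and let $L\subseteq G$ be a linear forest with $\ell$ pairs. If $\delta(G)\geq (n+\ell)/2$, then some hamiltonian cycle of $G$ contains $L$.
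\end{thm}

We determine the corresponding family of bounds for Berge cycles.

\begin{definition}
A {\bf Berge path} (respectively, {\bf Berge cycle}) in $H$ is a linear (respectively, cyclic) sequence of distinct vertices, together with distinct edges of $H$, one containing each consecutive pair. It is {\bf hamiltonian} if the sequence includes every vertex. We call $H$ {\bf hamiltonian-connected} if any two vertices are the ends of a hamiltonian Berge path.
\end{definition}

After work of Bermond, Germa, Heydemann and Sotteau~\cite{BGHS} and of Coulson and Perarnau~\cite{CP}, among others, Kostochka, Luo and McCourt found the sharp analogs of the theorems of Dirac and Ore.

\begin{thm}[\cite{KLM1}]\label{klm1}
Let $H$ be an $n$-vertex $r$-graph with $3\leq r<n$. If $r<n/2$ and $\delta(H)>\binom{\lfloor (n-1)/2\rfloor}{r-1}$, or if $r\geq n/2$ and $\delta(H)\geq r$, then $H$ has a hamiltonian Berge cycle.
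\end{thm}

\begin{thm}[\cite{KLM2}]\label{klm2}
Let $H$ be an $n$-vertex $r$-graph with $3\leq r<n$. Each of the following implies that $H$ is hamiltonian-connected: (1) $r\leq n/2$ and $\delta(H)>\binom{\lfloor n/2\rfloor}{r-1}$; (2) $r>n/2\geq 3$ and $\delta(H)\geq r-1$; (3) $(n,r)=(5,3)$ and $\delta(H)\geq 3$.
\end{thm}

Theorem~\ref{klm1} has been extended in several directions. Salia~\cite{salia} gave degree sequence conditions for $r<n/2$. Cycles of all lengths were obtained in~\cite{BLL,BHLL,shin}, a stability theorem in~\cite{WGZ}, and a transversal version by Chen, Jin and Wei~\cite{CJW}. These results do not prescribe any part of the cycle.

In~\cite[Section~8]{KLM2}, an $r$-graph is called {\em $\ell$-extendable} if every Berge path with $\ell$ edges is a part, with the same edges, of a hamiltonian Berge cycle. It is observed there that adding $1$ to the bounds in Theorem~\ref{klm2} gives $1$-extendability, and it is suggested that this increase is unnecessary in cases (1) and (3). The exact bound for general $\ell$ is left as a problem. We know of no later progress on it. The next definition includes both this problem and Theorem~\ref{klm2}.

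\begin{definition}
An {\bf $(\ell,k)$-prescription} in $H$ consists of a linear forest $L$ on $V(H)$ with $\ell$ pairs, and $k$ distinct {\bf prescribed edges} of $H$ assigned to $k$ distinct pairs of $L$, each edge containing its pair. The other pairs of $L$ need not lie in edges of $H$. The prescription {\bf extends} if $V(H)$ has a cyclic order in which all pairs of $L$ are consecutive and the remaining consecutive pairs lie in distinct non-prescribed edges of $H$.

Let $\delta(n,r,\ell,k)$ be the least $d$ such that every $(\ell,k)$-prescription extends in every $n$-vertex $r$-graph with minimum degree at least $d$.
\end{definition}

Thus all $(1,0)$-prescriptions extend exactly when $H$ is hamiltonian-connected. An $(\ell,\ell)$-prescription is a Berge linear forest, and it extends exactly when it lies on a hamiltonian Berge cycle.

For $\ell\leq n-3$ we use the following notation throughout:
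\[
m=n-\ell,\quad s=\Big\lfloor\frac{m-1}2\Big\rfloor,\quad \eps=m-1-2s,\quad t=s+\ell=\Big\lfloor\frac{n+\ell-1}2\Big\rfloor,\quad a=n-t=s+1+\eps .
\]
Let $k^*=k$ if $r\geq4$ and $k^*=0$ if $r=3$. Let $\gamma=\max\{\gamma_1,\gamma_2\}$, where
\[
\gamma_1=\left\lfloor\frac{k^*\min\{r-2,a\}+\eps\min\{r,a\}}{a}\right\rfloor,\qquad
\gamma_2=\eps\left\lfloor\frac{k^*\min\{r-2,s\}}{s}\right\rfloor .
\]
Note that $s\geq 1$, $\eps\in\{0,1\}$ and $0\leq\gamma\leq k+\eps$. Our main result is as follows.

\begin{thm}\label{main}
Let $3\leq r<n$, $1\leq \ell\leq n-3$ and $0\leq k\leq \ell$. Then
\[
\delta(n,r,\ell,k)=1+\max\left\{\left\lfloor\frac{(n-1-\ell+k)r}{n}\right\rfloor,\ \binom{t}{r-1}+\gamma\right\}.
\]
The value is the same if $L$ is required to be a single path.
\end{thm}

For $(\ell,k)=(1,0)$ this is Theorem~\ref{klm2}, which our proof does not use. For $\ell=0$ the formula agrees with Theorem~\ref{klm1}. The term $\gamma$ has no counterpart in Theorem~\ref{posa}: it measures how much the degrees can be raised by edges that do not help to complete the cycle. Substituting $k=\ell$ gives the following answers to the questions in~\cite{KLM2}.

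\begin{cor}\label{corl}
Let $3\leq r<n$ and $1\leq\ell\leq n-3$. The least minimum degree forcing an $n$-vertex $r$-graph to be $\ell$-extendable is $\binom t{r-1}+\gamma+1$, with $k=\ell$, if $r\leq t$. If $r>t$, then it is $r$, except that it is $r+1$ when $\ell=n-4\geq3$ and $r=n-2$.
\end{cor}

\begin{cor}\label{cor1}
Let $3\leq r<n$. The least minimum degree forcing an $n$-vertex $r$-graph to be $1$-extendable is $r$ if $r>n/2$. If $r\leq n/2$, then it is $\binom{\lfloor n/2\rfloor}{r-1}+2$ when $n$ is odd and $r\geq\max\{4,(n+5)/4\}$, and $\binom{\lfloor n/2\rfloor}{r-1}+1$ otherwise.
\end{cor}

For the two remaining values of $\ell$ the cyclic order is almost determined by $L$, and the answer is elementary.

\begin{prop}\label{top}
Let $n\geq5$, $3\leq r<n$, $\ell\in\{n-2,n-1\}$ and $0\leq k\leq\ell$. Let $\kappa=\min\{k,\ell-n+3\}$ if $r=3$, and $\kappa=\min\{k,\binom{n-2}{r-2}\}$ if $r\geq4$. Then $\delta(n,r,\ell,k)=\binom{n-2}{r-1}+\kappa+1$, also when $L$ is required to be a path.
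\end{prop}

The proof of Theorem~\ref{main} uses a closure in the spirit of Ore~\cite{ore} and of Bondy and Chv\'atal~\cite{BC}. Salia~\cite{salia} applied edge-maximality and P\'osa's rotations to Berge cycles. Here we add ordinary pairs instead of $r$-sets. The main point is that the resulting graph contains every pair covered by a non-prescribed edge, which reduces the problem to one about graphs. The extremal choice in Section~\ref{near} and Claims~\ref{insert}--\ref{fewmarks} adapt arguments from~\cite[Section~4.1]{KLM2}; see also~\cite{KLM1,CJW}.

Section~\ref{examples} gives the examples for the lower bound. Section~\ref{setup} sets up the upper bound, and Sections~\ref{near}--\ref{finish} prove it. Proposition~\ref{top} is proved in Section~\ref{sectop}, and Section~\ref{remarks} contains some remarks.

\section{Examples}\label{examples}

Let $D=\lfloor (m-1+k)r/n\rfloor$. Since $r<n$,
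\begin{equation}\label{D}
r-\ell+k-1\leq D\leq r-1 .
\end{equation}
If $r\leq t$, then $D<t\leq\binom t{r-1}$. If $r>t$, then~\eqref{D} and $\gamma\leq k+\eps$ show that $\binom t{r-1}+\gamma>D$ only when
\begin{equation}\label{exc}
r=t+1,\qquad s=\eps=1,\qquad \gamma=\gamma_1=k+1 .
\end{equation}
In this case $a=3$, and either $k=0$ or $r\geq5$. So we need examples with minimum degree at least $\binom t{r-1}+\gamma$ when $r\leq t$ or~\eqref{exc} holds, and at least $D$ when $r>t$. In all of them $L$ is a path. They build on the examples in~\cite[Section~2]{KLM2} and~\cite[Example~3]{salia}.

\subsection{Examples with a large sparse set}

Partition the vertices into $B=\{b_1,\ldots,b_t\}$, ordered cyclically, and a set $A$ of size $a$. Let $L=b_1b_2\ldots b_{\ell+1}$. Every cyclic order containing $L$ has at least $a-t+\ell=1+\eps$ consecutive pairs inside $A$. We start with all $r$-sets having at most one vertex in $A$, so each vertex of $A$ has degree $\binom t{r-1}$. If $r\leq t$, then each vertex of $B$ has degree
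\[
\binom t{r-1}+(a-1)\binom{t-1}{r-2}\geq\binom t{r-1}+(1+\eps)\ell\geq \binom t{r-1}+\gamma .
\]
For a set $A'\subseteq A$ with $|A'|\leq r$, let $g(A',i)$ be the $r$-set formed by $A'$ and the cyclic interval of $r-|A'|$ vertices of $B$ starting at $b_i$.

\medskip
{\bf The $r$-graph $H_1$.} If $r\geq4$, then for $1\leq i\leq k$ add the edge $g(A_i,i)$, where $|A_i|=\min\{r-2,a\}$, and prescribe it for $b_ib_{i+1}$. If $r=3$, then prescribe $k$ existing edges $\{b_i,b_{i+1},v\}$ with $v\in A$. If $\eps=1$, also add the non-prescribed edge $g(A_0,t)$, where $|A_0|=\min\{r,a\}$.

The added edges are distinct, since their intervals are proper subsets of $B$ with different starting points, and only the last can be empty. Each has at least two vertices in $A$. Choose the sets $A_i$ as successive arcs of a cyclic order on $A$. Then every vertex of $A$ lies in at least $\gamma_1$ added edges. In case~\eqref{exc}, a vertex of $B$ lies in three original edges and misses at most two of the $k+1$ added edges, whose intervals have length $t-2$. So in all cases $\delta(H_1)\geq\binom t{r-1}+\gamma_1$. Only $\eps$ non-prescribed edges contain two vertices of $A$, so the prescription does not extend.

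\medskip
{\bf The $r$-graph $H_2$.} This example is needed only when $\eps=1$ and $4\leq r\leq t$. Fix distinct $p,p'\in A$ and add all $r$-sets meeting $A$ in exactly $\{p,p'\}$. For $1\leq i\leq k$ add and prescribe $g(A_i,i)$. Here $A_i$ consists of $\min\{r-2,s\}$ vertices of the $s$-set $A-\{p,p'\}$, together with $p$ if $s=1$. Choosing successive arcs again, each vertex of $A-\{p,p'\}$ gains at least $\gamma_2$ edges. The vertices $p$ and $p'$ gain at least $\binom t{r-2}\geq k\geq\gamma_2$ edges. So $\delta(H_2)\geq\binom t{r-1}+\gamma_2$. The only pair inside $A$ covered by non-prescribed edges is $pp'$, so the prescription does not extend.

\subsection{An example with few edges}

Let $r>t$ and $M=m-1+k$. On $\mathbb Z_n$, put $x_i=\lfloor in/M\rfloor$ for $0\leq i<M$, and let $H_3$ have the $M$ edges $\{x_i,x_i+1,\ldots,x_i+r-1\}$. Any $r$ consecutive residues include at least $\lfloor Mr/n\rfloor$ of the $x_i$, so $\delta(H_3)\geq D$.

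If $k\geq1$, then $M\geq k+2\geq3$. Since $r>n/2$, we get $x_{i+1}-x_i\leq\lceil n/3\rceil\leq r-1$. So the first $k$ edges can be prescribed on the path $x_0x_1\ldots x_k$. Prolong this path arbitrarily to a path $L$ with $\ell$ pairs. An extension needs $m$ non-prescribed edges, and there are only $m-1$.

\section{Setup for Theorem~\ref{main}}\label{setup}

Suppose that $H$ is an $r$-graph on an $n$-set $V$ with
\begin{equation}\label{deg}
\delta(H)>\max\Big\{D,\binom t{r-1}+\gamma\Big\},
\end{equation}
and that some $(\ell,k)$-prescription with forest $L$ does not extend. Let $H_0$ be obtained from $H$ by deleting the prescribed edges. Write $d=d_H$, $d_0=d_{H_0}$ and $\delta_0=\delta(H_0)$, so that $\delta_0\geq\delta(H)-k$.

\subsection{Consequences of the degree condition}

\begin{lemma}\label{num}
(i) $|E(H_0)|\geq m$, and the inequality is strict if $r\leq t$.

(ii) If $4\leq r<t$, then $\delta_0\geq\binom{t-1}{r-1}+s+2+\eps\geq\binom{t-2}{r-1}+m$.

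(iii) If $4\leq r=t$, then $\delta_0\geq t+\eps=n-r+\ell-1$.

(iv) If $r>t$, then $\delta_0\geq r-\ell\geq s+1$. Also $r-\ell\geq n-r$, with equality only if $r=t+1$ and $\eps=1$.
\end{lemma}

\begin{proof}
We have $|E(H)|\geq n\delta(H)/r>m-1+k$. If $r\leq t$, then $\delta(H)>r$, so $|E(H)|>n\geq m+k$. This proves (i).

The first inequality in (ii) follows from~\eqref{deg} once we know that $\binom{t-1}{r-2}+\gamma+\ell-k\geq t+1+\eps$. For $t\geq6$ we have $\binom{t-1}{r-2}\geq\binom{t-1}2\geq t+2$. For $t=5$ we have $r=4$ and $\binom{t-1}{r-2}=t+1$. It remains to consider $\eps=1$ and $k=\ell$, where $a\leq6$ gives $\gamma_1\geq1$. The second inequality holds since $\binom{t-2}{r-2}\geq t-2\geq s-1$.

For (iii) it suffices to show that $\gamma\geq k-1+\eps$. Note that $r-2=s+\ell-2$. Let $\eps=0$. We may assume $k\geq2$. If $\ell\geq3$, then $\gamma_1=k$, and if $k=\ell=2$, then $\gamma_1=\lfloor 2s/(s+1)\rfloor\geq1$. Let $\eps=1$. If $\ell\geq2$, then $\gamma_2=k$. If $k=\ell=1$, then $s\geq3$ and $\gamma_1=\lfloor 2s/(s+2)\rfloor\geq1$. The case $k=0$ is trivial.

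Part (iv) follows from~\eqref{D} and the identity $2t+2=n+\ell+1-\eps$.
\end{proof}

\begin{lemma}\label{light}
If $r\geq4$, then fewer than $s+1-\eps$ vertices $v\notin V(L)$ satisfy $d_0(v)\leq\binom t{r-1}$.
\end{lemma}

\begin{proof}
Let $A$ be a set of $s+1-\eps$ such vertices. A prescribed edge has at most $\min\{r-2,|A|\}$ vertices in $A$. Averaging over $A$ gives $\delta(H)\leq\binom t{r-1}+\gamma_1$ if $\eps=0$, and $\delta(H)\leq\binom t{r-1}+\gamma_2$ if $\eps=1$. Both contradict~\eqref{deg}.
\end{proof}

\subsection{The closure}

Given a graph $K$ on $V$, a {\em link} is an edge of $H_0$ or a pair of $K$. Consider a linear or cyclic sequence of distinct vertices in which all pairs of $L$ are consecutive. Its other consecutive pairs are its {\em slots}. A {\em good path} or {\em good cycle} is such a sequence together with distinct links, one containing each slot. An edge of $H_0$ not assigned to a slot is {\em free}. When the sequence is oriented, the first vertex of a consecutive pair is its {\em tail} and the second is its {\em head}.

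If $K$ has no pairs, then there is no good hamiltonian cycle. Fix an inclusion-maximal $K$ for which there is still none. Then $L\subseteq K$, the graph $K$ is not complete, and
\begin{equation}\label{closure}
\mbox{any two vertices that are nonadjacent in $K$ are the ends of a good hamiltonian path.}
\end{equation}
A {\em near-cycle} is a good cycle that misses exactly one vertex. That vertex lies outside $V(L)$. Near-cycles and good hamiltonian paths have $m-1=2s+\eps$ slots, so by Lemma~\ref{num}(i) they have at least one free edge.

The proof has three steps. In Step~1 we exclude near-cycles, apart from one kind when $r=3$. In Step~2 we show that $K$ contains every pair covered by $H_0$. In Step~3 we use the degrees in $K$ to contradict~\eqref{deg}.

\section{Cycles missing one vertex}\label{near}

\begin{lemma}\label{nonear}
If a near-cycle misses $z$, then $r=3$ and none of its links contains $z$.
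\end{lemma}

Let $C$ be an oriented near-cycle missing $z$. A slot is {\em marked} if its link contains $z$. Let $\mu$ be the number of marked slots. Keeping the cyclic order, choose the links so that $\mu$ is largest, and call such a near-cycle {\em optimal}. Let $Z$ be the set of vertices of $C$ that lie in a free edge with $z$, and put $j=t-|Z|$.

\begin{claim}\label{insert}
No marked slot has an end in $Z$, and no slot has both ends in $Z$.
\end{claim}

\begin{proof}
If a marked slot has an end in $Z$, then its link and a free edge insert $z$ into $C$. If the ends of an unmarked slot can be joined to $z$ by distinct free edges, we again insert $z$. Otherwise, if both ends are in $Z$, then one free edge contains $z$ and the slot. Using it as the link of this slot increases $\mu$.
\end{proof}

Let $q\geq\mu$ be the number of slots with no end in $Z$. Let $\lambda$ be the number of incidences between pairs of $L$ and vertices outside $Z$. Counting the ends in $Z$ of all consecutive pairs of $C$ gives $2|Z|=(m-1-q)+(2\ell-\lambda)$, that is,
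\begin{equation}\label{count}
q+\lambda=2j+\eps .
\end{equation}
In particular, $j\geq0$. When $r=3$, a prescribed edge containing $z$ consists of $z$ and a pair of $L$. Hence
\begin{equation}\label{dz}
d_0(z)\leq\binom{t-j}{r-1}+\mu,\qquad\mbox{and}\qquad d(z)\leq\binom{t-j}2+\mu+\lambda\quad\mbox{if $r=3$.}
\end{equation}

A slot is {\em forward} if it is marked or its head is in $Z$. Then $z$ is joined to its head by its link or by a free edge, respectively. Two forward slots are {\em compatible} if these joining edges can be chosen distinct. This is automatic if one of the slots is marked.

\begin{claim}\label{cross}
Let $vv^+$ and $ww^+$ be distinct compatible forward slots. Let $h$ be an edge of $H_0$ avoiding $z$ that is free or is the link of one of these slots. Then $\{v,w\}\not\subseteq h$. The same holds for the reverse orientation of $C$.
\end{claim}

\begin{proof}
Otherwise delete the two slots, join $z$ to $v^+$ and $w^+$, and use $h$ for $vw$. The result is a good hamiltonian cycle.
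\end{proof}

\begin{claim}\label{fewmarks}
$\mu<n-r$.
\end{claim}

\begin{proof}
Suppose $\mu\geq n-r$. Let $T^-$ (respectively, $T^+$) be the set of vertices of $C$ that are not tails (respectively, heads) of marked slots. Both sets have size $n-1-\mu\leq r-1$. They are nonempty proper subsets of $V(C)$, and one is the shift of the other, so $T^-\neq T^+$.

By Claims~\ref{insert} and~\ref{cross}, a free edge has at most one vertex outside $T^-$ and at most one outside $T^+$. Hence $|T^-|=r-1$, and every free edge equals $f=T^-\cup T^+$. By Lemma~\ref{num}(i), all links of $C$ are edges of $H_0$ and $r>t$. Then $|T^-|>\ell$, so some slot is unmarked. This slot lies in $f$. Exchanging its link with $f$ gives an optimal near-cycle with the same marked slots and a free edge other than $f$, a contradiction.
\end{proof}

\begin{claim}\label{jzero}
Every optimal near-cycle has $j=0$.
\end{claim}

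\begin{proof}
Suppose $j\geq1$. By~\eqref{count}, $\mu+\lambda\leq2j+\eps$.

\medskip
{\bf Case 1:} $4\leq r<t$. If $j=1$, then $d_0(z)\leq\binom{t-1}{r-1}+2+\eps$. If $j\geq2$, then $d_0(z)\leq\binom{t-2}{r-1}+m-1$. Both contradict Lemma~\ref{num}(ii).

\medskip
{\bf Case 2:} $r>t$ or $r=t\geq4$. If no free edge contains $z$, then $d_0(z)=\mu<n-r$. Otherwise $r=t$, $j=1$ and $d_0(z)\leq3+\eps$. Both contradict Lemma~\ref{num}(iii),(iv).

\medskip
{\bf Case 3:} $r=3\leq t$. By Claim~\ref{fewmarks}, $\mu+k\leq n-4+\ell=2t-3+\eps$. Together with~\eqref{dz}, this gives
\[
d(z)\leq\binom{t-j}2+\min\{2j+\eps,\,2t-3+\eps\}.
\]
The difference $\binom t2-\binom{t-j}2$ equals $t-1$ for $j=1$, equals $2t-3$ for $j=2$, and is at least $3t-6$ for $j\geq3$. So $d(z)\leq\binom t2$ if $t\geq4$, contrary to~\eqref{deg}. Thus $t=3$ and $d(z)\leq3+\eps$. Now~\eqref{deg} forces $d(z)=4$, $\eps=1$ and $\gamma=0$. Hence $a\geq4$, which means that $n=7$ and $\ell=1$.

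Label $C$ as $1,2,\ldots,6$, with $L=\{12\}$. We have $\mu\leq3$, and either $Z=\emptyset$, or $|Z|=2$ and $q+\lambda=3$.

Suppose first that no prescribed edge contains $z$. Then $|Z|=2$, $\mu=3$ and $\lambda=0$. So $Z=\{1,2\}$, the slots $34,45,56$ are marked, and $61$ is forward. By Claim~\ref{cross}, the only edges of $H$ that can contain the vertex $3$ are $\{1,2,3\}$ and the links of $23$ and $34$. This contradicts $\delta(H)\geq4$.

Therefore every optimal near-cycle with $j\geq1$ misses the same vertex $z$, namely the third vertex of the prescribed edge $\{1,2,z\}$. It follows that no two marked slots share a vertex $v$. Indeed, replacing $v$ by $z$ would give a near-cycle missing $v$ with two marked slots, and after optimizing it we would have $j\geq1$ by~\eqref{count}.

If $Z=\emptyset$, then $\mu=3$, so the marked slots are $23,45,61$. By Claim~\ref{cross}, a free edge has at most one vertex in each of $\{2,4,6\}$ and $\{1,3,5\}$. It also avoids $z$, which is impossible.

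If $|Z|=2$, then $\mu=2$. Since $\{1,2,z\}$ is not free, $\lambda=1$ and $q=2$. By symmetry assume $1\in Z$. The two slots avoiding $Z$ are marked and thus disjoint, which forces $Z=\{1,4\}$. So $23$ and $56$ are marked, and $34$ and $61$ are forward. By Claim~\ref{cross}, the only edges of $H$ that can contain the vertex $5$ are $\{1,4,5\}$ and the links of $45$ and $56$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{nonear}]
For every optimal near-cycle we now have $|Z|=t$ and $\mu+\lambda\leq q+\lambda=\eps$. Let $A=V-Z$, so $|A|=a$. We first show that
\begin{equation}\label{two}
\mbox{unless $s=\eps=1$, any two vertices of $Z$ are joined to $z$ by distinct free edges.}
\end{equation}
Assume $s\geq1+\eps$. If $r>t$, then $d_0(z)\leq1+\eps\leq s$, contrary to Lemma~\ref{num}(iv). So $r\leq t$, and $\binom t{r-1}-\binom{t-2}{r-1}\geq t$. If~\eqref{two} fails for two vertices, then only one free edge through $z$ contains either of them. Then
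\[
d(z)\leq\binom{t-2}{r-1}+1+\eps+\ell\leq\binom t{r-1}+1+\eps-s\leq\binom t{r-1},
\]
a contradiction. This proves~\eqref{two}.

\medskip
{\bf Case 1:} Some optimal near-cycle has $\mu=1$. Then $\eps=q=1$ and $V(L)\subseteq Z$. Let $e$ be the link of the marked slot. Every other slot has exactly one end in $Z$. In either orientation, the tails of the forward slots are exactly the $s+1$ vertices of $A-z$. Any two forward slots are compatible: for $s\geq2$ this follows from~\eqref{two}, and for $s=1$ one of the two is marked.

Suppose an edge $h\neq e$ of $H_0$ has two vertices in $A$. Then $z\notin h$. If $h$ is a link, orient $C$ so that the tail of its slot is in $A$. Whether $h$ is a link or free, it contradicts Claim~\ref{cross}.

So apart from $e$, only prescribed edges can have two vertices in $A$, and each has at most $r-2$ vertices there. Summing the degrees over $A$ gives
\[
a\,\delta(H)\leq a\binom t{r-1}+\min\{r,a\}+k^*\min\{r-2,a\},
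\]
which contradicts~\eqref{deg}.

\medskip
{\bf Case 2:} Every optimal near-cycle has $\mu=0$. If $r=3$, we are done, so let $r\geq4$. By~\eqref{dz}, every vertex $v$ missed by a near-cycle satisfies $d_0(v)\leq\binom t{r-1}$. We find $s+1-\eps$ such vertices, contrary to Lemma~\ref{light}.

If $s=\eps=1$, then $z$ suffices. Otherwise consider the $s+\eps$ vertices of $A-z$. Since $q+\lambda=\eps$, all but at most $2\eps$ of them lie on two slots whose other ends are in $Z$. By~\eqref{two}, each of these can be replaced by $z$ in $C$. Together with $z$, they give the required vertices.
\end{proof}

\section{The closure contains all covered pairs}\label{shadowsec}

\begin{lemma}\label{shadow}
Every pair contained in an edge of $H_0$ belongs to $K$.
\end{lemma}

First let $r=3$, and suppose that $u,w\in e\in E(H_0)$ and $uw\notin K$. Take a good hamiltonian path from $u$ to $w$. The edge $e$ is not free, since it would close the path. As $|e|=3$, it is the link of the first or the last consecutive pair, say the first. Delete $u$ and close the rest of the path with $e$. This near-cycle contradicts Lemma~\ref{nonear}.

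For the rest of this section $r\geq4$, so there are no near-cycles.

\subsection{Claims on good hamiltonian paths}

Let $P=v_1\ldots v_n$ be any good hamiltonian path, with ends $u=v_1$ and $w=v_n$. Let $I$ be the set of $i$ such that $v_iv_{i+1}$ is a slot. We refer to this slot as $i$ and denote its link by $e_i$.

An edge of $H_0$ containing $u$ is {\em spare at $u$} if it is free, or if it is the link of a slot contained in a free edge through $u$. In the second case one exchange makes it free. So no edge spare at $u$ contains $w$. In particular, such an exchange does not involve any edge containing $w$. Let $Z_u$ be the set of vertices other than $u$ in the edges spare at $u$, and put
\[
X_u=\{i\in I:v_{i+1}\in Z_u\},\qquad Y_u=\{i\in I: u\in e_i\in E(H_0)\},\qquad S_u=X_u\cup Y_u .
\]
Let $\lambda_u$ be the number of pairs of $L$ whose head is not in $Z_u$. Define the same objects for $w$, with tails in place of heads. Then
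\begin{equation}\label{xz}
|X_u|=|Z_u|-\ell+\lambda_u,\qquad d_0(u)\leq\binom{|Z_u|}{r-1}+|Y_u| .
\end{equation}
Every statement below has a symmetric version with $u$ and $w$ interchanged.

\begin{claim}\label{pathcross}
(i) $X_u\cap S_w=\emptyset$. \quad (ii) There is no $i\in S_w$ with $i+1\in S_u$.
\end{claim}

\begin{proof}
If $i\in X_u\cap S_w$, consider the cycle $v_1\ldots v_iv_n\ldots v_{i+1}v_1$. For $v_iw$ use $e_i$ or an edge spare at $w$, and for $uv_{i+1}$ use an edge spare at $u$. The exchanges that may be needed at the two ends do not interfere, so the cycle is good. This proves (i).

In (ii), the cycle $v_1\ldots v_iv_n\ldots v_{i+2}v_1$ is a near-cycle in the same way, where $uv_{i+2}$ uses $e_{i+1}$ or an edge spare at $u$.
\end{proof}

Call a slot {\em double} if it lies in $S_u\cap S_w$. By Claim~\ref{pathcross}(i), $S_u\cap S_w=Y_u\cap Y_w$. Let
\[
c=|S_u\cap S_w|,\qquad \alpha_u=|S_u-(X_u\cup S_w)|,\qquad \beta=|I-(S_u\cup S_w)| .
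\]
Then
\begin{equation}\label{partition}
2s+\eps=|X_u|+|X_w|+c+\alpha_u+\alpha_w+\beta .
\end{equation}

\begin{claim}\label{onespare}
If exactly one edge is spare at $u$, then $d_0(u)\leq1+c+2\alpha_u+\beta+\lambda_u$.
\end{claim}

\begin{proof}
The spare edge $f$ is free, and the other edges of $H_0$ through $u$ are the $e_i$ with $i\in Y_u$. Exactly $c+\alpha_u$ of these indices are outside $X_u$. Let $i\in Y_u\cap X_u$. Then $v_{i+1}\in f$, and $v_i\notin f$ because $e_i$ is not spare. So $i\geq2$, and the head of $v_{i-1}v_i$ is not in $Z_u$. This pair is either one of $\lambda_u$ pairs of $L$, or a slot outside $X_u\cup S_w$ by Claim~\ref{pathcross}(ii). There are $\alpha_u+\beta$ such slots.
\end{proof}

For $i\in Y_u$ we can {\em rotate} $P$ to $v_i\ldots v_1v_{i+1}\ldots v_n$, using $e_i$ for $v_1v_{i+1}$. The new path is good and has the same free edges.

\begin{claim}\label{hasspare}
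If $r\geq t$, then each end of $P$ has a spare edge.
\end{claim}

\begin{proof}
By Lemma~\ref{num}, $\delta_0\geq n-r$. Suppose that $w$ has no spare edge, so $|Y_w|\geq\delta_0$.

We may assume that $u$ lies in a free edge. Indeed, otherwise $|Y_u|\geq n-r$. A free edge avoids $w$, so it contains the tails of at least $r-\ell$ slots. Since $(n-r)+(r-\ell)>|I|$, it contains $v_i$ for some $i\in Y_u$, and we rotate at $i$.

Let $f$ be a free edge through $u$. The sets $X_u$ and $Y_w$ are disjoint, and $|X_u|+|Y_w|\geq(r-1-\ell)+(n-r)=|I|$. So equality holds throughout. That is, $|Y_w|=\delta_0=n-r$, the only edge spare at $u$ is $f$, $\lambda_u=0$, and $X_u,Y_w$ partition $I$. Thus $\alpha_u=\beta=0$, and Claim~\ref{onespare} gives
\begin{equation}\label{cbig}
n-r\leq d_0(u)\leq 1+c .
\end{equation}
Also, by Claim~\ref{pathcross}(ii),
\begin{equation}\label{follow}
\mbox{if $i\in Y_w$ and $i+1\in I$, then $i+1\in Y_w-S_u$.}
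\end{equation}
Since $\delta_0=n-r$, Lemma~\ref{num} leaves two cases.

\medskip
{\bf Case 1:} $r=t$ and $\ell=1$. By~\eqref{follow}, a pair of $L$ lies between any two double slots, so $c\leq2$. But~\eqref{cbig} gives $c\geq s=t-1\geq3$.

\medskip
{\bf Case 2:} $r=t+1$ and $\eps=1$. Here $\delta_0=n-r=s+1$. Suppose that some $i\in Y_w$ is followed by a pair of $L$. Rotate at the end $w$ to get the path $v_1\ldots v_iv_n\ldots v_{i+1}$, and let $w'=v_{i+1}$. In this path $f$ is still free, and the last pair is in $L$. So $\lambda_u\geq1$, $|X_u|\geq s+1$ and $|S_{w'}|\leq s<\delta_0$. Hence $w'$ has a spare edge, and $|X_{w'}|\geq s$. Equality must hold, so this spare edge is unique, $\lambda_{w'}=0$, and $X_u,X_{w'}$ partition the slots. Claim~\ref{onespare} now gives $d_0(w')=1$, a contradiction.

Return to $P$. By the last paragraph and~\eqref{follow}, $Y_w=\{n-1-s,\ldots,n-1\}$, and only its first element can be double. By~\eqref{cbig}, $s=c=1$. So $m=4$, $r=n-2$ and $f=\{v_1,\ldots,v_{n-2}\}$. The edges of $H_0$ through $u$ are $f$ and $e_{n-2}$, and those through $w$ are $e_{n-2}$ and $e_{n-1}$.

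By Lemma~\ref{num}(i), $H_0$ has a fourth edge $h$, and necessarily $h=V-\{u,w\}$. Either $h$ is free, or it is the link of the third slot and can be freed by an exchange with $f$. Now use $h$ for the slot $n-2$ and close the path with $e_{n-2}$. This is a good hamiltonian cycle, a contradiction.
\end{proof}

\begin{claim}\label{strong}
If $P$ has a double slot, then $|Z_u|\geq t$ and $|Z_w|\geq t$.
\end{claim}

\begin{proof}
For $r>t$ this follows from Claim~\ref{hasspare}.

Let $r<t$. Since $|I|=m-1$, Lemma~\ref{num}(ii) and~\eqref{xz} give $|Z_u|,|Z_w|\geq t-1$. Then $|X_w|\geq s-1$, so $|Y_u|\leq s+1+\eps$. Applying Lemma~\ref{num}(ii) once more gives $|Z_u|\geq t$.

Let $r=t$, and suppose $|Z_u|<t$. By Claim~\ref{hasspare}, $u$ has exactly one spare edge, $|Z_u|=t-1$, and $|Z_w|\geq t-1$. By~\eqref{xz} and~\eqref{partition},
\[
\sigma:=c+\alpha_u+\alpha_w+\beta+\lambda_u+\lambda_w=t+1+\eps-|Z_w| .
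\]
If $|Z_w|\geq t$, then Claim~\ref{onespare} and $c\geq1$ give $d_0(u)\leq2\sigma\leq2+2\eps$. If $|Z_w|=t-1$, then Claim~\ref{onespare} applies at both ends and gives $d_0(u)+d_0(w)\leq2+2\sigma=6+2\eps$. In both cases $\delta_0\leq3+\eps$, contrary to Lemma~\ref{num}(iii).
\end{proof}

\subsection{Finishing the proof of Lemma~\ref{shadow}}

Suppose that $u,w\in e\in E(H_0)$ and $uw\notin K$. Let $P$ be a good hamiltonian path from $u$ to $w$. The edge $e$ is not free, so $e=e_i$ for a double slot $i$. Since $\ell\geq1$, we may assume by symmetry that $v_1\ldots v_i$ contains a pair of $L$.

By Claim~\ref{strong} and~\eqref{xz}, $|X_u|\geq s+\lambda_u$ and $|X_w|\geq s+\lambda_w$. By~\eqref{partition}, $\lambda_w=0$ and $X_u,X_w$ partition $I-\{i\}$. So $Z_w$ contains the tails of all pairs of $L$. The path obtained by rotating at $i$ also has a double slot, and it has the same set $Z_w$. The same argument applies to it, and hence
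\[
\emptyset\neq V(L)\cap\{v_1,\ldots,v_i\}\subseteq Z_w .
\]
We have $v_i\notin Z_w$ because $i\notin X_w$. Let $p<i$ be the largest index with $v_p\in Z_w$. Then $v_{p+1}\notin Z_w$, so $v_{p+1}\notin V(L)$, and both $p$ and $p+1$ are slots. Now $p\in X_w$ and $p+1\in X_u\cup\{i\}\subseteq S_u$. This contradicts Claim~\ref{pathcross}(ii). \qed

\section{Finishing the proof of Theorem~\ref{main}}\label{finish}

In this section, adjacency and the neighborhoods $N(v)$ refer to $K$. By Lemma~\ref{shadow}, every good path is a path of $K$, and $d_0(v)\leq\binom{d_K(v)}{r-1}$ for all $v$. If $r\leq t$, then $\binom{t-1}{r-2}\geq t-1\geq\ell$, so $\delta_0>\binom{t-1}{r-1}$ and $\delta(K)\geq t$. If $r>t$, then $\delta_0\geq2$, so $\delta(K)\geq t+1$.

Let $u,w$ be nonadjacent. By~\eqref{closure}, $K$ has a hamiltonian path $v_1\ldots v_n$ from $u$ to $w$ containing $L$. Let $I$ be its set of slots, and now put
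\[
X_u=\{i\in I:v_{i+1}\in N(u)\},\qquad X_w=\{i\in I:v_i\in N(w)\}.
\]
These sets are disjoint, since $K$ has no hamiltonian cycle containing $L$. The other neighbors of $u$ are heads of pairs of $L$, and the other neighbors of $w$ are tails of such pairs. If $w\in V(L)$, then $w$ itself is one of these heads, and if $u\in V(L)$, then $u$ is one of these tails. Therefore
\begin{equation}\label{oresum}
d_K(u)+d_K(w)\leq2t+\eps-|\{u,w\}\cap V(L)| .
\end{equation}
As $K$ is not complete, this shows that $r\leq t$. Call $v$ {\em low} if $d_K(v)=t$. A low vertex has $s+\eps$ non-neighbors and satisfies $d_0(v)\leq\binom t{r-1}$.

\medskip
{\bf Case 1:} Every vertex of $V(L)$ is adjacent to all other vertices. Among the vertices with a non-neighbor, choose $w$ of largest degree in $K$. If $w$ is low, then so are its non-neighbors, and we have at least $s+1$ low vertices. Otherwise~\eqref{oresum} gives $\eps=1$ and $d_K(w)=t+1$, and the $s$ non-neighbors of $w$ are low. So there are at least $s+1-\eps$ low vertices, all outside $V(L)$.

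For $r\geq4$ this contradicts Lemma~\ref{light}. For $r=3$, let $v$ be one of these vertices. Since $V(L)\subseteq N(v)$, every edge of $H$ through $v$ lies in $N(v)\cup\{v\}$. So $d(v)\leq\binom t2$, contrary to~\eqref{deg}.

\medskip
{\bf Case 2:} Some $u\in V(L)$ has a non-neighbor. By~\eqref{oresum}, $\eps=1$, the vertex $u$ is low, and its $s+1$ non-neighbors are low and outside $V(L)$. By Lemma~\ref{light}, $r=3$. By~\eqref{closure}, $u$ is an end of a component of $L$. Let $u^*$ be the other end. We show that
\begin{equation}\label{last}
\mbox{every non-neighbor $w$ of $u$ is adjacent to all vertices of $V(L)-\{u,u^*\}$.}
\end{equation}

Take a path $v_1\ldots v_n$ from $u$ to $w$ as above. Equality holds in~\eqref{oresum}. So $X_u,X_w$ partition $I$, and $w$ is adjacent to the tails of all pairs of $L$ except the first. The same is true for any such path from a vertex of $V(L)$ to a non-neighbor of it.

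Suppose that $v_p\in V(L)-\{u,u^*\}$ is not adjacent to $w$. Then $v_p$ is not the tail of a pair of $L$, so $p\in X_u$. In the path $v_p\ldots v_1v_{p+1}\ldots v_n$, the vertex $u^*$ is the tail of a pair of $L$ other than the first. So $u^*\in N(w)$. In the original path, the slot with tail $u^*$ thus lies in $X_w$ and precedes $p$.

Hence some slot $i\in X_w$ is such that the next slot is in $X_u$. The vertex $z=v_{i+1}$ is not adjacent to $u$, so it is low and outside $V(L)$. Thus $i+1\in X_u$ and $z\notin N(w)$. Consider the cycle $C=v_1\ldots v_iv_n\ldots v_{i+2}v_1$ of $K$, and let $Z=N(z)$.

No slot of $C$ has both ends in $Z$, since otherwise $z$ could be inserted. As $|Z|=t$, the count that gave~\eqref{count} yields $q+\lambda=1$. Since $u\notin Z$, we get $\lambda=1$ and $q=0$. So $V(L)-u\subseteq Z$, and every slot of $C$ has exactly one end in $Z$. Orient $C$ so that $u$ is the tail of a slot. Then every vertex of $V(C)-Z$ is the tail of a slot with head in $Z$. As in Claim~\ref{cross}, no two of these vertices are adjacent. Therefore $N(w)\subseteq Z$, and equality holds because $d_K(w)=t$. But $v_p\in Z$, a contradiction. This proves~\eqref{last}.

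By~\eqref{last}, an edge of $H$ through a non-neighbor $w$ of $u$ lies in $N(w)\cup\{w\}$, unless it is prescribed for a pair containing $u$ or $u^*$. There are at most two such prescribed edges, and each contains at most one of the $s+1$ non-neighbors of $u$. So one of these non-neighbors satisfies
\[
d(w)\leq\binom t2+\Big\lfloor\frac2{s+1}\Big\rfloor\leq\binom t2+\gamma ,
\]
where we used that $\gamma=1$ if $s=1$. This contradicts~\eqref{deg}. Together with Section~\ref{examples}, this proves Theorem~\ref{main}. \qed

\section{Proof of Proposition~\ref{top}}\label{sectop}

For the lower bound, let $L$ consist of the first $\ell$ pairs of the hamiltonian path $xw_1\ldots w_{n-2}y$. Then $xy$ is consecutive in every cyclic order containing $L$. Let $H$ consist of all $r$-sets not containing $\{x,y\}$, and $\kappa$ prescribed edges containing $\{x,y\}$. We choose the $k$ prescribed edges as follows.

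If $r=3$, take the first $\kappa$ of $\{x,y,w_1\}$ and $\{x,y,w_{n-2}\}$, and $k-\kappa$ edges $\{x,w_i,w_{i+1}\}$. If $r\geq4$, then for $i\leq\min\{k,n-2\}$ the $i$th pair gets $\{x,y\}$ together with the cyclic interval of $r-2$ of the $w$'s ending at $w_i$. If moreover $k=n-1$, then the last pair gets $V(H)-x$ when $r=n-1$. When $r\leq n-2$ it gets a further $r$-set containing $\{x,y,w_{n-2}\}$, which exists since $\binom{n-3}{r-3}>r-2$.

We have $d(x)=d(y)=\binom{n-2}{r-1}+\kappa$. Also $d(w_i)\geq d(x)$, because all $r$-sets containing $w_i$ and avoiding $x$ are edges. The prescription does not extend.

For the upper bound, let $\delta(H)>\binom{n-2}{r-1}+\kappa$. Then every pair lies in more than $\kappa$ edges. If $\ell=n-1$, then at most $\kappa$ prescribed edges contain both ends of $L$, and we are done.

Let $\ell=n-2$, and suppose that the prescription does not extend. The two components of $L$ have ends $x,x'$ and $y,y'$, where $y\neq y'$ and possibly $x=x'$. Neither $xy,x'y'$ nor $xy',x'y$ can be covered by two distinct non-prescribed edges.

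If $r\geq4$ or $x=x'$, then each of these pairs lies in at most $\kappa$ prescribed edges, and hence in a non-prescribed edge. So one edge is the only non-prescribed edge covering any of them. If $r=3$ and $x\neq x'$, then no edge contains two disjoint pairs. So by symmetry we may assume that neither $xy$ nor $xy'$ lies in a non-prescribed edge.

Now count the edges of $H$ containing $x$ and at least one of $y,y'$. For $r\geq4$ there are at most $k+1=\kappa+1$. For $r=3$ there are at most $\min\{k+1,3\}\leq\kappa+2$. In both cases this is at most $\kappa+\binom{n-3}{r-2}$. Hence
\[
d(x)\leq\binom{n-3}{r-1}+\binom{n-3}{r-2}+\kappa=\binom{n-2}{r-1}+\kappa ,
\]
a contradiction. \qed

\section{Concluding remarks}\label{remarks}

1. The last remark of~\cite{KLM2} asks about hypergraphs that remain hamiltonian-connected after $\alpha$ vertices are deleted. Theorem~\ref{main} settles the version in which deleted vertices are removed from the edges, and all edges are kept. For $0\leq\alpha\leq n-4$, the number $\delta(n,r,\alpha+1,0)$ is the least minimum degree ensuring that, for every $\alpha$-set $W$ and all distinct $x,y\notin W$, some Berge path from $x$ to $y$ has vertex set $V(H)-W$. To see this, let $L$ run from $x$ through $W$ to $y$. For $r=n-1$ this number is $n-\alpha-2$, which decreases with $\alpha$. So deleting exactly $\alpha$ vertices and deleting at most $\alpha$ vertices give different thresholds, a possibility raised in~\cite{KLM2}.

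\medskip
2. We have considered only hamiltonian cycles. In view of the pancyclicity results in~\cite{BLL,BHLL,shin}, it is natural to ask whether the bounds of Theorem~\ref{klm2} give Berge paths of every length from $2$ to $n-1$ between any two vertices. Our closure does not preserve lengths other than the hamiltonian one, and we leave this question open.

\medskip
3. We do not know whether Theorem~\ref{main} has a degree sequence version like that of~\cite{salia}, or a transversal version like that of~\cite{CJW}.

\begin{thebibliography}{99}
\small

\bibitem{BHLL}
T. Bailey, I. Hollars, Y. Li, R. Luo: Pancyclicity in hypergraphs with large uniformity, {\tt arXiv:2505.00130} (2025).

\bibitem{BLL}
T. Bailey, Y. Li, R. Luo: Berge pancyclic hypergraphs, {\tt arXiv:2410.21733} (2024).

\bibitem{BGHS}
J.-C. Bermond, A. Germa, M.-C. Heydemann, D. Sotteau: Hypergraphes hamiltoniens, in {\em Probl\`emes combinatoires et th\'eorie des graphes}, Colloq. Internat. CNRS {\bf 260} (1978), 39--43.

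\bibitem{BC}
J. A. Bondy, V. Chv\'atal: A method in graph theory, {\em Discrete Math.} {\bf 15} (1976), 111--135.

\bibitem{CJW}
A. Chen, N. Jin, Z. Wei: A transversal Dirac theorem for Berge Hamilton cycles, {\tt arXiv:2611.37153} (2026).

\bibitem{CP}
M. Coulson, G. Perarnau: A rainbow Dirac's theorem, {\em SIAM J. Discrete Math.} {\bf 34} (2020), 1670--1692.

\bibitem{dirac}
G. A. Dirac: Some theorems on abstract graphs, {\em Proc. London Math. Soc.} (3) {\bf 2} (1952), 69--81.

\bibitem{KLM1}
A. Kostochka, R. Luo, G. McCourt: Dirac's Theorem for hamiltonian Berge cycles in uniform hypergraphs, {\tt arXiv:2109.12637} (2021).

\bibitem{KLM2}
A. Kostochka, R. Luo, G. McCourt: Minimum degree ensuring that a hypergraph is hamiltonian-connected, {\tt arXiv:2207.14794} (2022).

\bibitem{ore}
O. Ore: Hamilton connected graphs, {\em J. Math. Pures Appl.} (9) {\bf 42} (1963), 21--27.

\bibitem{posa}
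L. P\'osa: On the circuits of finite graphs, {\em Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} {\bf 8} (1963), 355--361.

\bibitem{salia}
N. Salia: P\'osa-type results for Berge hypergraphs, {\em Electron. J. Combin.} {\bf 31}(2) (2024), P2.42.

\bibitem{shin}
H. Shin: One extra edge forces Berge pancyclicity, {\tt arXiv:2606.12230} (2026).

\bibitem{WGZ}
Y. Wang, D. Gerbner, X. Zhao: A stability theorem for Berge Hamiltonian cycles under a minimum degree condition, {\tt arXiv:2608.04603} (2026).

\end{thebibliography}
\end{document}
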